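\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{recall}[subsection]{Recall}
\newtheorem{observation}[subsection]{Observation}
\newtheorem{notation}[subsection]{Notation}

\newcommand{\lra}{\longrightarrow}
\newcommand{\To}{\Rightarrow}
\newcommand{\rl}{\rightleftarrows}
\newcommand{\Cat}{\mathrm{Cat}_\infty}
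\newcommand{\CAT}{\mathbf{Cat}_\infty}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\three}{\mathbf{3}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\Lex}{\mathrm{Lex}}
\newcommand{\Glue}{\mathrm{Glue}}
\newcommand{\Dir}{\mathrm{Dir}}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\ho}{ho}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ret}{Ret}

\title{A realisation theorem for homotopy bicategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $2$-quasi-category has an underlying quasi-category and a homotopy bicategory. We prove that, in the presence of finite limits, these two pieces determine the whole and can be prescribed freely. Any finitely complete quasi-category and any bicategory with weak finite limits (in the sense of Riehl and Verity) that agree on invertible $2$-cells arise from a finitely complete $2$-quasi-category, which is unique up to a contractible space of choices.

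The proof shows that a finitely complete $(\infty,2)$-category is the same thing as a finitely complete $(\infty,1)$-category with a class of split epimorphisms satisfying five axioms, and so involves no further coherence data. As an application, we show that the $\infty$-category of $\infty$-categories underlies exactly three finitely complete $(\infty,2)$-categories.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To each $2$-quasi-category $X$ (Ara's model for $(\infty,2)$-categories \cite{Ara}) are attached two simpler structures. Discarding the non-invertible $2$-cells leaves the \emph{underlying quasi-category} $UX$. Passing to the homotopy category of each hom gives the \emph{homotopy bicategory} $\Ho X$, which Campbell constructed as the left adjoint to the coherent nerve of bicategories \cite{Cam}. The two overlap in a biequivalence
\[
\Ho(UX) \simeq \core(\Ho X),
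\]
where the \emph{core} of a bicategory consists of its objects, its morphisms, and its invertible $2$-cells.

Both pieces are usually easier to come by than $X$ itself. A quasi-category is obtained from any category with weak equivalences, and a bicategory can be written down by hand. They are also enough for many purposes: Riehl and Verity develop a large part of $\infty$-category theory inside homotopy bicategories \cite{RVfib,RV}. The finite limits of $X$ do not remain limits in $\Ho X$, but they retain a weak universal property there, which is axiomatised in the notion of an \emph{abstract homotopy $2$-category} \cite{RVfib}.

Neither piece, however, records the higher homotopy of the spaces of non-invertible $2$-cells. For instance, take two parallel morphisms and a connected space $S$ of $2$-cells from one to the other. The resulting $2$-quasi-category has an underlying quasi-category and a homotopy bicategory that do not depend on $S$. One therefore expects the construction of a $2$-quasi-category from two such pieces to meet an infinite sequence of obstructions and choices. Our first main result is that, when there are finite limits, there are neither.

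\begin{theorema}
Let $C$ be a finitely complete quasi-category, let $B$ be a bicategory with weak finite limits, and let $\Ho C \simeq \core B$ be a biequivalence. Then these data arise from a finitely complete $2$-quasi-category $X$ with $UX\simeq C$ and $\Ho X\simeq B$, and the space of such realisations is contractible.
\end{theorema}

We prove this as an equivalence of $\infty$-categories (Theorem \ref{thmA}). In particular, a bicategory with weak finite limits is realised by a finitely complete $2$-quasi-category as soon as its core is realised by a finitely complete quasi-category. In this sense the weak universal properties of Riehl and Verity are a complete set of axioms for the non-invertible $2$-cells.

Our second main result says that much less than a bicategory is needed. A \emph{retraction} is a pair of morphisms $t\colon e\to z$ and $i\colon z\to e$ with $ti\simeq 1$. In a $2$-quasi-category, it is a \emph{reflection} if $t$ is left adjoint to $i$ with this equivalence as counit. One should think of a retraction as a family of categories each with a chosen object, and of a reflection as a family in which the chosen objects are terminal. Slicing over the chosen objects turns a retraction into a reflection in a universal way. We define a \emph{direction} on a finitely complete quasi-category (Definition \ref{dirdef}) to be a class of retractions which
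\begin{itemize}
\item contains the identities and is closed under composition,
\item is closed under finite limits,
\item is coreflective,
\end{itemize}
and which satisfies two more axioms, saying that the factorisations of an arrow have a terminal object and that terminal objects are unique.

\begin{theoremb}
Sending a $2$-quasi-category to its underlying quasi-category and its class of reflections is an equivalence between the $\infty$-category of finitely complete $2$-quasi-categories and the $\infty$-category of finitely complete quasi-categories with a direction.
\end{theoremb}

A direction is just a class of pairs of morphisms in the ordinary homotopy category of $C$. Hence the \emph{enhancements} of $C$, by which we mean the finitely complete $2$-quasi-categories $X$ with an equivalence $UX\simeq C$, form a discrete space, and one can hope to list them. Our third main result does so in some basic cases.

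\begin{theoremc}
The $\infty$-category of small $\infty$-categories has exactly three enhancements: the one whose $2$-cells are the natural transformations, the one whose $2$-cells are the natural transformations reversed, and the one whose $2$-cells are all invertible. In any enhancement of an $\infty$-topos or of a stable $\infty$-category, all $2$-cells are invertible.
\end{theoremc}

The unicity theorems of To\"en \cite{Toe} and of Barwick and Schommer-Pries \cite{BSP} characterise the $\infty$-category of $\infty$-categories. Theorem C adds that this $\infty$-category determines its natural transformations, up to reversal. We also show that the discreteness of the space of enhancements fails for $(\infty,3)$-categories (Remark \ref{dimthree}).

Several ideas in the proofs have antecedents. That a $2$-category with pullbacks and powers by $\two$ gives rise to internal categories in its underlying category is classical \cite{Str,Bou}. We treat internal $\infty$-categories as presheaves of $\infty$-categories, as Stenzel does \cite{Ste}. Pisani \cite{Pis} recovers an ``underlying category'' of an object from its slices, in a finitely complete category equipped with suitable factorisation systems; Proposition \ref{exist} is a fibred version of that idea. Power \cite{Pow} proved that a monad on the underlying category of a $2$-category with powers has at most one enrichment, and Lemma \ref{powerlemma} is a result of the same kind. The right fibrations of \S\ref{secbicat} are a relative form of the groupoidal cartesian fibrations of \cite{RVfib}. We know of no earlier form of the existence statements in Theorems A and B.

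The sections are arranged as follows. In \S\ref{seclimits} we recall finite limits and weak finite limits, and in \S\ref{secdir} we introduce directions. In \S\ref{secbicat} we show that the data of Theorem A determine a direction (Theorem \ref{bicatdir}); this is the step at which two-dimensional hypotheses yield statements about whole mapping spaces. In \S\ref{secconstr} we build a $2$-quasi-category from a direction (Theorem \ref{construction}). Theorems B and A are proved in \S\ref{secequiv}, as Theorems \ref{thmB} and \ref{thmA}. Theorem C is proved in \S\ref{secexamples}, as Proposition \ref{topos} and Theorem \ref{thmC}.

\section{Finite limits and weak finite limits}\label{seclimits}

We first fix our conventions, state the results that we take from the literature, and give a precise form to the data in Theorem A.

\subsection{Conventions}
From now on we say \emph{$\infty$-category} for quasi-category and \emph{$(\infty,2)$-category} for $2$-quasi-category, and we use only constructions that are invariant under equivalence. By \cite[\S10]{Cam} and \cite{Hau}, $(\infty,2)$-categories may be regarded as $\infty$-categories enriched in $\infty$-categories. We write $\Sp$ and $\Cat$ for the $\infty$-categories of spaces and of $\infty$-categories, and $\CAT$ for the $(\infty,2)$-category of $\infty$-categories. Apart from these and functor categories valued in them, our categories are small. The results apply to large categories after a change of universe.

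We write $X(x,y)$ for a hom-$\infty$-category, $\Map(x,y)=X(x,y)^\simeq$ for its space of objects, and $\Map_z$ for mapping spaces in the slice over $z$. The ordinals $[0]$, $[1]$, $[2]$ are also written $\one$, $\two$, $\three$. Pullbacks of ordinary categories are always pseudo-pullbacks. We will twice use the fact that a map of spaces is an equivalence if it and all its iterated diagonals are surjective on $\pi_0$.

\begin{recall}[bicategories]\label{recbicat}
By \cite[\S\S6--9]{Cam}, the coherent nerve identifies bicategories with the $(\infty,2)$-categories whose homs are ordinary categories, and $\Ho$ is left adjoint to this inclusion. The space of functors between two bicategories is the $2$-groupoid of pseudofunctors, pseudonatural equivalences, and invertible modifications. When calculating in a bicategory we replace it by a biequivalent $2$-category, and write $\beta\cdot\alpha$ for vertical composites.
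\end{recall}

\begin{recall}[functor categories]\label{recyoneda}
The $\infty$-category of $(\infty,2)$-categories is cartesian closed, with internal homs $\Fun(X,Y)$. Limits, colimits, and powers in $\Fun(X,\CAT)$ exist and are computed pointwise. The Yoneda lemma holds: there is an equivalence $\Fun(X,\CAT)(X(x,-),G)\simeq G(x)$, natural in $x$ and $G$. See \cite{Hin}, or \cite[\S A.3.4]{HTT}.
\end{recall}

\subsection{Finitely complete $(\infty,2)$-categories}
An $(\infty,2)$-category $X$ is \emph{finitely complete} if:
\begin{enumerate}[(i)]
\item $UX$ has finite limits, and each functor $X(x,-)\colon UX\to\Cat$ preserves them; and
\item each object $y$ has a \emph{power} $y^\two$, that is, an object with a $2$-cell $\lambda\colon s\To t\colon y^\two\to y$ that induces equivalences $X(x,y^\two)\simeq X(x,y)^\two$ for all $x$.
\end{enumerate}
A functor is \emph{left exact} if it preserves these limits and powers. Let $\Lex_2$ be the $\infty$-category of finitely complete $(\infty,2)$-categories and left exact functors, and let $\Lex_1$ be that of finitely complete $\infty$-categories and left exact functors.

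\subsection{Weak finite limits}
Call a functor between ordinary categories \emph{smothering} if it is essentially surjective, full, and conservative. This is the equivalence-invariant form of the definition in \cite[\S3.1]{RV}. Smothering functors are bijective on isomorphism classes, and are stable under composition and pullback.

Let $B$ be a bicategory. A \emph{weak pullback} of a cospan $u\to w\leftarrow v$ is a completion of it to a square, commuting up to an invertible $2$-cell and with vertex $p$, such that each functor
\[
B(x,p)\lra B(x,u)\times_{B(x,w)}B(x,v)
\]
is smothering. A \emph{weak power} of $y$ is an object $y^\two$ with a $2$-cell $\lambda\colon s\To t\colon y^\two\to y$ such that each functor $B(x,y^\two)\to B(x,y)^\two$ is smothering. We say that $B$ \emph{has weak finite limits} if it has finite bicategorical products, weak pullbacks, and weak powers. A weak limit represents a set-valued functor on the homotopy category of $B$, so it and its cone are unique up to equivalence.

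The comparison functors $\ho(A^\two)\to(\ho A)^\two$ and $\ho(A_1\times_{A_0}A_2)\to\ho A_1\times_{\ho A_0}\ho A_2$ are smothering for all $\infty$-categories \cite[\S3.1]{RV}. Hence the homotopy bicategory of a finitely complete $(\infty,2)$-category has weak finite limits.

\begin{definition}[gluing data]
A \emph{gluing datum} $(C,B)$ consists of a finitely complete $\infty$-category $C$, a bicategory $B$ with weak finite limits, and a functor $C\to B$ that induces a biequivalence $\Ho C\simeq\core B$. A morphism of gluing data is a commutative square whose component $C\to C'$ is left exact and whose component $B\to B'$ preserves weak powers. These form a subcategory $\Glue$ of the $\infty$-category of arrows of $(\infty,2)$-categories.
\end{definition}

The assignment $X\mapsto(UX,\Ho X)$ is a functor $\Lex_2\to\Glue$.

\begin{observation}\label{weakobs}
In a gluing datum we identify the objects and morphisms of $C$ with those of $B$. The invertible $2$-cells of $B$ are then the homotopy classes of homotopies in $C$.

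A pullback in $C$ is a weak pullback in $B$. Indeed, the components of a pullback of spaces are the isomorphism classes in the pullback of their fundamental groupoids. So the pullback in $C$ and the weak pullback in $B$ represent the same set-valued functor. Likewise, finite products in $C$ are bicategorical products in $B$.
\end{observation}

We end this section with a standard fact about adjunctions.

\begin{lemma}\label{refl}
Let $t\colon e\to z$ and $i\colon z\to e$ be morphisms in a bicategory, and let $\varepsilon\colon ti\To 1$ be invertible. Then $\varepsilon$ is the counit of an adjunction $t\dashv i$ if and only if there is a $2$-cell $\eta\colon 1\To it$ such that $t\eta$ and $\eta i$ are invertible. In that case, writing $\eta$ for the unit, the following hold for all $a\colon e\to y$ and $k\colon z\to y$.
\begin{enumerate}[font=\normalfont,label=(\roman*)]
\item A $2$-cell $\alpha\colon a\To kt$ is determined by $\alpha i$.
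\item If $\alpha i$ is invertible, then $\alpha$ is the composite of $a\eta$ with an invertible $2$-cell.
\end{enumerate}
\end{lemma}

\begin{proof}
The condition is necessary by the triangle identities. Given $\eta$, put $\varphi=\varepsilon t\cdot t\eta$ and $\eta'=i\varphi^{-1}\cdot\eta$. Then $\varepsilon t\cdot t\eta'=1$, so $i\varepsilon\cdot\eta' i$ is idempotent. Being invertible, it is the identity. Statements (i) and (ii) follow from the formula $\alpha=(k\varepsilon\cdot\alpha i)t\cdot a\eta$.
\end{proof}

We call such a pair $(t,i)$ a \emph{reflection}. By the lemma, this property does not depend on $\varepsilon$. A reflection in an $(\infty,2)$-category is a reflection in its homotopy bicategory.

\section{Directions}\label{secdir}

In this section we define directions and prove their basic properties. Throughout, $C$ is a finitely complete $\infty$-category.

\subsection{Retractions}\label{retractions}
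Let $\Ret(C)$ be the $\infty$-category of functors into $C$ from the category freely generated by a split epimorphism. Its objects, the \emph{retractions}, are given by morphisms $t\colon e\to z$ and $i\colon z\to e$ and a homotopy $ti\simeq1$ \cite[\S4.4.5]{HTT}. We write $(t,i)\colon e\rl z$, or simply $e$, and call $z$ the \emph{base}. Retractions $e'\rl e$ and $e\rl z$ have an evident \emph{composite} $e'\rl z$. We record some elementary facts.
\begin{enumerate}[(a)]
\item The retractions with base $z$ form the $\infty$-category $\Ret_z(C)$ of pointed objects of $C_{/z}$. More generally, given $e\rl b$ and $(t,i)\colon v\rl z$, the morphisms $e\to v$ lying over $f\colon b\to z$ are the extensions of $if\colon b\to v$ along $b\to e$ in $C_{/z}$.
\item Sending $z$ to the \emph{trivial} retraction $1_z\colon z\rl z$ is both left and right adjoint to taking the base. The \emph{base change} $f^*e$ along $f\colon z'\to z$ is the pullback $e\times_{1_z}1_{z'}$.
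\item Let $\Delta_y$ be the retraction $y\times y\rl y$ given by the second projection and the diagonal. It is a right Kan extension of $y$, so that $\Map_{\Ret(C)}(e,\Delta_y)\simeq\Map_C(e,y)$.
\item Every retraction is built by pullbacks from those of the forms $1_z$ and $\Delta_y$. Indeed, $(t,i)\colon v\rl z$ is the base change along $i$ of $v\times_zv\rl v$, which is $\Delta_v\times_{\Delta_z}1_z$.
\item A retraction is determined up to equivalence by the homotopy classes of $t$ and $i$. For $i^*\colon\Map(e,z)\to\Map(z,z)$ has the section $t^*$, so any change of the homotopy $ti\simeq1$ is induced by a self-homotopy of $t$.
\end{enumerate}

\begin{definition}[directions]\label{dirdef}
A \emph{direction} on $C$ is a replete full subcategory $\R\subseteq\Ret(C)$ that satisfies the five axioms below.
\begin{enumerate}[label=(D\arabic*)]
\item $\R$ contains the trivial retractions and is closed under composition.
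\item $\R$ is closed under finite limits in $\Ret(C)$.
\item The inclusion $\R\subseteq\Ret(C)$ has a right adjoint $\Gamma$.
\end{enumerate}
We call the counits $\Gamma v\to v$ \emph{coreflections}. By (D1) and \ref{retractions}(b) they are equivalences on bases. By (D2), $\Gamma$ preserves finite limits as an endofunctor of $\Ret(C)$. In particular, $\R$ and its coreflections are stable under base change.

Write $(t,i)\colon Py\rl y$ for $\Gamma\Delta_y$, and $(s,t)\colon Py\to y\times y$ for its coreflection. For $e\in\R$, composition with $s$ is an equivalence $\Map_{\Ret(C)}(e,Py)\simeq\Map_C(e,y)$. Let $P_2y=Py\times_yPy$ be the pullback with projections $p_1,p_2$ such that $tp_1\simeq sp_2$. The retraction $(tp_2,(i,i))\colon P_2y\rl y$ is the composite of $s^*Py$ and $Py$, so it belongs to $\R$. Hence $sp_1$ corresponds to a morphism of retractions $c\colon P_2y\to Py$, which we think of as composition of arrows. Put $j=(1,it)\colon Py\to P_2y$.
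\begin{enumerate}[label=(D\arabic*),start=4]
\item For each $y$, the pair $(c,j)$ is a retraction $P_2y\rl Py$ that belongs to $\R$.
\item If $(t,i)$ and $(t,i')$ both belong to $\R$, then $i\simeq i'$.
\end{enumerate}
A \emph{morphism} $(C,\R)\to(C',\R')$ is a left exact functor that sends $\R$ into $\R'$ and sends each coreflection $Py\to\Delta_y$ to a coreflection. The pairs $(C,\R)$ form an $\infty$-category $\Dir$, whose mapping spaces are the corresponding unions of components of the mapping spaces of $\Lex_1$.
\end{definition}

\subsection{Discrete morphisms}\label{discrete}
Let $\R$ be any class of retractions. A morphism $p\colon u\to v$ in $C_{/z}$ is \emph{discrete over $z$} if, for each $(t,i)\colon e\rl b$ in $\R$ and each $b\to z$, the square
\[
\xymatrix{
\Map_z(e,u)\ar[r]^-{i^*}\ar[d]_{p_*} & \Map_z(b,u)\ar[d]^{p_*}\\
\Map_z(e,v)\ar[r]_-{i^*} & \Map_z(b,v)
}
\]
is a pullback. Here $e$ lies over $z$ by way of $t$.

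These morphisms are defined by orthogonality, so they have the usual closure properties. If $q$ is discrete over $z$, then $p$ is discrete over $z$ if and only if $qp$ is. If $p\colon u\to v$ is discrete over $z$, and $v'\to v$ lies over a morphism $z'\to z$, then the pullback of $p$ to $v'$ is discrete over $z'$.

The next lemma plays the role of the Yoneda lemma.

\begin{lemma}\label{yoneda}
Let $p\colon u\to v$ be a morphism in $\Ret_z(C)$ with $u\in\R$. If $p$ is discrete over $z$, then it is a coreflection of $v$ into $\R$. If $\R$ is a direction, then the converse holds.
\end{lemma}

\begin{proof}
The first statement follows from \ref{retractions}(a).

Conversely, suppose that $p$ is a coreflection. Each $a\colon b\to u$ over $z$ gives a morphism
\[
p_a\colon(b\times_zu,\,a)\lra(b\times_zv,\,pa)
\]
in $\Ret_b(C)$. Applying $\Map_{\Ret_b(C)}(e,-)$ to $p_a$ gives the map between the horizontal fibres over $a$ and $pa$ of the square in \S\ref{discrete}. So it is enough to show that $\Gamma$ inverts each $p_a$. Since $p_a$ is the base change of $p_{1_u}$ along $a$, we may suppose that $b=u$ and $a=1_u$.

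Let $e\rl u$ belong to $\R$. By (D1), so does the composite $e\rl z$. Hence both vertical maps in the square
\[
\xymatrix{
\Map_{\Ret_z(C)}(e,u)\ar[r]\ar[d]_{p_*} & \Map_{\Ret_z(C)}(u,u)\ar[d]^{p_*}\\
\Map_{\Ret_z(C)}(e,v)\ar[r] & \Map_{\Ret_z(C)}(u,v)
}
\]
are equivalences. The map between the fibres over $1_u$ and $p$ is $\Map_{\Ret_u(C)}(e,p_{1_u})$. It is thus an equivalence for every such $e$, and so $\Gamma$ inverts $p_{1_u}$.
\end{proof}

\begin{lemma}\label{univalence}
Let $\R$ be a direction, and let $(t,i)\colon e\rl z$ belong to $\R$. Then $i$ is a monomorphism, and the space of sections $i'$ of $t$ with $(t,i')\in\R$ is contractible.
\end{lemma}

\begin{proof}
The loop object $G=1_z\times_e1_z$ is a group object in $C_{/z}$, with projection $\pi\colon G\to z$ and unit $o$, and $(\pi,o)\in\R$ by (D1) and (D2). So $\R$ contains the base change $(\mathrm{pr}_1,(1,o\pi))\colon G\times_zG\rl G$. The shear automorphism of $G\times_zG$ over $G$ carries this section to the diagonal. By (D5) the two sections are homotopic, whence $1_G\simeq o\pi$. Thus $o$, which is the diagonal of $i$, is an equivalence, and $i$ is a monomorphism.

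It follows that the component of $i$ in $\Map_z(z,e)$ is contractible. By (D5), any section $i'$ with $(t,i')\in\R$ factors through $i$. Since $z$ is terminal in $C_{/z}$, it lies in that component.
\end{proof}

\begin{lemma}\label{determined}
Two directions on $C$ that have the same coreflections $Py\to\Delta_y$ are equal.
\end{lemma}

\begin{proof}
Consider the retractions $v$ that admit a morphism $u\to v$ which is a coreflection for both directions. They are closed under pullbacks by (D2), and they include all $1_z$ and $\Delta_y$. By \ref{retractions}(d) they include every retraction. A retraction belongs to a direction just when its coreflection is an equivalence.
\end{proof}

\section{From bicategories to directions}\label{secbicat}

In this section we fix a gluing datum $(C,B)$, and let $\R$ be the class of retractions in $C$ that are reflections in $B$. We prove that $\R$ is a direction.

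The difficulty lies in (D3), which concerns whole mapping spaces, whereas $B$ sees only their fundamental groupoids. We overcome it with a class of morphisms that is defined in $B$ and is closed under diagonals.

\begin{definition}[right fibrations]
Let $p\colon u\to v$ be a morphism in $C_{/z}$. Call a $2$-cell in $B(x,v)$ \emph{vertical} if its image in $B(x,z)$ is invertible. A \emph{lift} of a $2$-cell $\beta\colon b\To pa$ is a $2$-cell $\chi\colon a'\To a$ such that $\beta=p\chi\cdot\kappa$ for some invertible $\kappa\colon b\To pa'$. We say that $p$ is a \emph{right fibration over $z$} if, for every $x$, the functor $B(x,p)$ is conservative and every vertical $2$-cell $b\To pa$ in $B(x,v)$ has a lift.
\end{definition}

Given a weak power $y^\two$, choose $i\colon y\to y^\two$ and invertible $2$-cells $si\cong1\cong ti$ whose composite is $\lambda i$. These make $(t,i)\colon y^\two\rl y$ a retraction, and $(s,t)\colon y^\two\to\Delta_y$ a morphism in $\Ret_y(C)$.

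\begin{lemma}\label{power}
\begin{enumerate}[font=\normalfont,label=(\roman*)]
\item The retraction $(t,i)\colon y^\two\rl y$ is a reflection.
\item Each functor $B(x,i)$ is fully faithful, and its essential image consists of the morphisms $m$ for which $\lambda m$ is invertible.
\item The morphism $(s,t)\colon y^\two\to y\times y$ is a right fibration over the second factor.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By fullness, the morphism $(\lambda,1)\colon\lambda\to1_t$ in $B(y^\two,y)^\two$ comes from a $2$-cell $\eta\colon1\To it$. Then $t\eta$ is invertible. Both components of $\eta i$ are invertible, so $\eta i$ is invertible. Now apply Lemma \ref{refl}.

(ii) Full fidelity follows from (i). If $\lambda m$ is invertible, then so is $\eta m\colon m\To itm$. The converse is clear.

(iii) Conservativity is part of the definition of a weak power. A vertical $2$-cell into $(s,t)a$ is a pair $\beta_1\colon b_1\To sa$, $\beta_2\colon b_2\To ta$ with $\beta_2$ invertible. This pair is a morphism from $\beta_2^{-1}\cdot\lambda a\cdot\beta_1$ to $\lambda a$ in $B(x,y)^\two$. It has a lift by essential surjectivity and fullness.
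\end{proof}

The definition of a right fibration does not ask for lifts to be unique, but this is automatic.

\begin{lemma}\label{uniquelift}
Let $p\colon u\to v$ be a right fibration over $z$. Any two lifts of a vertical $2$-cell $\beta_0\colon b_0\To pa_0$ in $B(x,v)$ are isomorphic in the slice category $B(x,u)_{/a_0}$.
\end{lemma}

\begin{proof}
Write $\pi\colon v\to z$ for the projection. Let $\mathcal V(x)$ be the full subcategory of the comma category $B(x,v)\downarrow B(x,p)$ on the triples $(b,a,\beta\colon b\To pa)$ with $\beta$ vertical.

We first construct an object $V$ and a triple $(b,a,\beta)\in\mathcal V(V)$ that induces smothering functors $B(x,V)\to\mathcal V(x)$. The pullback $W$ of $t\colon v^\two\to v$ along $p$ carries a triple that induces smothering functors from $B(x,W)$ to the whole comma category. The image of its $2$-cell under $\pi$ is classified by some $W\to z^\two$. Let $V$ be the pullback of $i\colon z\to z^\two$ along this morphism. It has the required property by Lemma \ref{power}(ii).

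Choose a lift $\chi\colon a'\To a$ of $\beta$, so that $\beta=p\chi\cdot\kappa$. Choose also $m\colon x\to V$ and an isomorphism $(bm,am,\beta m)\cong(b_0,a_0,\beta_0)$, with second component $\rho\colon am\To a_0$. We show that every lift $\chi_1\colon a_1\To a_0$ of $\beta_0$ is isomorphic over $a_0$ to $\rho\cdot\chi m$.

Write $\beta_0=p\chi_1\cdot\kappa_1$. Choose $n\colon x\to V$ and an isomorphism $(bn,an,\beta n)\cong(pa_1,a_1,1)$, with second component $\sigma\colon an\To a_1$. By fullness, the morphism
\[
(\kappa_1^{-1},\chi_1)\colon(pa_1,a_1,1)\lra(b_0,a_0,\beta_0)
\]
comes from a $2$-cell $\nu\colon n\To m$. Thus $b\nu$ is invertible and $\rho\cdot a\nu=\chi_1\cdot\sigma$. Since $\beta n$ and $b\nu$ are invertible and $p$ is conservative, $\chi n$ and $a'\nu$ are invertible. The interchange law $\chi m\cdot a'\nu=a\nu\cdot\chi n$ now gives
\[
\chi_1=(\rho\cdot\chi m)\cdot a'\nu\cdot(\chi n)^{-1}\cdot\sigma^{-1}.\qedhere
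\]
\end{proof}

\begin{lemma}\label{closure}
Let $p\colon u\to v$ be a morphism in $C_{/z}$.
\begin{enumerate}[font=\normalfont,label=(\roman*)]
\item If $p$ is a right fibration over $z$, and $f\colon v'\to v$ lies over a morphism $z'\to z$, then the pullback $p'\colon u'\to v'$ of $p$ is a right fibration over $z'$.
\item If $q\colon v\to w$ and $qp$ are right fibrations over $z$, then so is $p$.
\item If $p$ is a right fibration over $z$, then so is its diagonal $u\to u\times_vu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $g\colon u'\to u$ be the other projection. By Observation \ref{weakobs}, the square is a weak pullback. If $p'\chi$ is invertible, then so is $pg\chi$, hence so is $g\chi$, and hence so is $\chi$.

Now let $\beta\colon b\To p'a$ be vertical. Then $f\beta$ is vertical, and so has a lift $\chi_0\colon a_0\To ga$, with invertible $\kappa\colon fb\To pa_0$. The pair $(\beta,\chi_0)$ is a morphism in $B(x,v')\times_{B(x,v)}B(x,u)$ from $(b,a_0,\kappa)$ to the image of $a$. By essential surjectivity and fullness, it yields a lift of $\beta$.

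(ii) The morphism $p$ is conservative because $qp$ is. Let $\beta\colon b\To pa$ be vertical, and let $\chi$ be a lift of $q\beta$ along $qp$. Then $p\chi$ and $\beta$ are both lifts of $q\beta$ along $q$. By Lemma \ref{uniquelift} they are isomorphic over $pa$, so $\chi$ is a lift of $\beta$.

(iii) The projection $u\times_vu\to u$ is a right fibration by (i), and its composite with the diagonal is the identity. Apply (ii).
\end{proof}

\begin{proposition}\label{fibdiscrete}
Every right fibration over $z$ is discrete over $z$.
\end{proposition}

\begin{proof}
Fix a reflection $(t,i)\colon e\rl b$, with unit $\eta$ and counit $\varepsilon$, and a morphism $b\to z$. For $p\colon u\to v$ over $z$, consider the map
\[
\varphi_p\colon\Map_z(e,u)\lra\Map_z(b,u)\times_{\Map_z(b,v)}\Map_z(e,v).
\]
The diagonal of $\varphi_p$ is the map associated in the same way to the diagonal of $p$. So by Lemma \ref{closure}(iii), it is enough to show that $\varphi_p$ is surjective on $\pi_0$ for every right fibration $p$ over $z$.

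A point of the codomain is a commutative square from $i$ to $p$, and we must find a diagonal filler. By Lemma \ref{closure}(i) we may pull $p$ back to $e$. We then have a right fibration $p\colon u\to e$ over $b$, a morphism $a\colon b\to u$, and a homotopy $h\colon pa\simeq i$. A filler consists of a morphism $\sigma\colon e\to u$, homotopies $k\colon p\sigma\simeq1$ and $l\colon\sigma i\simeq a$, and a homotopy between $h\cdot pl$ and $ki$. Since $\Ho C\simeq\core B$, it suffices to find $\sigma$ and invertible $2$-cells $k$ and $l$ with $h\cdot pl=ki$ in $B$.

The $2$-cell $(ht)^{-1}\cdot\eta\colon1\To pat$ is vertical, because $t\eta$ is invertible. So it equals $p\chi\cdot\kappa$ for some $\chi\colon\sigma\To at$ and some invertible $\kappa\colon1\To p\sigma$. Put $k=\kappa^{-1}$ and $l=a\varepsilon\cdot\chi i$. Then
\[
h\cdot pl\cdot\kappa i=h\cdot pa\varepsilon\cdot(hti)^{-1}\cdot\eta i=i\varepsilon\cdot\eta i=1.
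\]
Hence $h\cdot pl=ki$. In particular $pl$ is invertible, and so $l$ is invertible.
\end{proof}

\begin{lemma}\label{limits}
The class $\R$ is closed under finite limits in $\Ret(C)$.
\end{lemma}

\begin{proof}
The terminal retraction is trivial. Let $(t,i)\colon e\rl z$ be the pullback of a cospan $e_1\to e_0\leftarrow e_2$ of reflections, with bases $z_1,z_0,z_2$. For each $x$, put
\[
E(x)=B(x,e_1)\times_{B(x,e_0)}B(x,e_2),\qquad Z(x)=B(x,z_1)\times_{B(x,z_0)}B(x,z_2).
\]
A retraction of categories is a reflection just when $t$ induces bijections $\mathrm{Hom}(a,ib)\to\mathrm{Hom}(ta,tib)$. The hom-sets of a pullback are pullbacks of hom-sets, so $E(x)\rl Z(x)$ is a reflection.

The comparison functors $B(x,e)\to E(x)$ and $B(x,z)\to Z(x)$ are smothering. Taking $x=e$, the unit at the image of $1_e$ comes from a $2$-cell $\eta\colon1\To it$, and $t\eta$ is invertible by conservativity. The image of $\eta i$ in $E(z)$ is a morphism between objects of the reflective subcategory, and is inverted by the reflector. It is therefore invertible, and so is $\eta i$. Now apply Lemma \ref{refl}.
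\end{proof}

\begin{theorem}\label{bicatdir}
The reflections of a gluing datum $(C,B)$ form a direction on $C$, for which the coreflection of $\Delta_y$ is the weak power $(s,t)\colon y^\two\to\Delta_y$. This defines a functor $\Glue\to\Dir$ over $\Lex_1$.
\end{theorem}

\begin{proof}
Axiom (D1) holds because adjunctions compose, (D5) holds because adjoints are unique, and (D2) is Lemma \ref{limits}.

By Lemma \ref{power}, Proposition \ref{fibdiscrete}, and the first part of Lemma \ref{yoneda}, the morphism $y^\two\to\Delta_y$ is a coreflection. By (D2), the retractions that admit a coreflection are closed under pullbacks. So (D3) follows from \ref{retractions}(d).

It remains to prove (D4). The $2$-cells $f=\lambda p_1$ and $g=\lambda p_2$ form a composable pair $a_0\To a_1\To a_2$ in $B(P_2y,y)$, which induces smothering functors $B(x,P_2y)\to B(x,y)^\three$. Consider the $2$-cells $\lambda c$ and $g\cdot f$. Up to isomorphism, both have domain $a_0$ and a codomain that factors through $a_2=tp_2$. Both become invertible when whiskered with the section $(i,i)$. By Lemma \ref{refl}(ii), they are isomorphic in $B(P_2y,y)^\two$.

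It follows that $\lambda cj\cong(g\cdot f)j\cong\lambda$, so $cj\cong1$. It also follows that $jc$ classifies the composable pair $(g\cdot f,1)$. The morphism
\[
(1,g,1)\colon(f,g)\lra(g\cdot f,1)
\]
of composable pairs therefore comes from a $2$-cell $\eta\colon1\To jc$. The $2$-cell $c\eta$ is invertible, since its two components are isomorphic to $a_0\eta$ and $a_2\eta$. The $2$-cell $\eta j$ is invertible, since $gj$ is. So $(c,j)$ is a reflection.

Finally, a morphism of gluing data preserves reflections and weak powers, and so gives a morphism in $\Dir$.
\end{proof}

In particular, the reflections of a finitely complete $(\infty,2)$-category $X$ form a direction $\R_X$ on $UX$, for which $Py$ is the power $y^\two$.

\section{From directions to $2$-quasi-categories}\label{secconstr}

In this section we fix a direction $\R$ on $C$ and construct a finitely complete $(\infty,2)$-category from it. We show that each object of $C$ is the object of objects of a unique internal $\infty$-category of a certain kind. The $2$-cells are then inherited from presheaves of $\infty$-categories.

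\subsection{$\R$-categories}
Let $A\colon C^\op\to\Cat$ be a functor. For a finite simplicial set $K$, let $A[K]$ be the presheaf of spaces $x\mapsto\Fun(K,A(x))^\simeq$, and put $A_k=A[\Delta^k]$. The assignment $A\mapsto A_\bullet$ is fully faithful into simplicial presheaves \cite{Rez,JT}. The $k$th matching object of $A_\bullet$ is $A[\partial\Delta^k]$, and $A[-]$ sends inner horn inclusions to equivalences.

We identify $C$ with the representable presheaves. If $A_0$ and $A_1$ are representable, then so is every $A[K]$. We say that $A$ is an \emph{$\R$-category} if:
\begin{enumerate}[(i)]
\item $A_0$ and $A_1$ are representable,
\item the retraction $(d_0,s_0)\colon A_1\rl A_0$ belongs to $\R$, and
\item $(d_1,d_0)\colon A_1\to A_0\times A_0$ is discrete over the second factor.
\end{enumerate}
By Lemma \ref{yoneda}, conditions (ii) and (iii) say together that $A_1\to\Delta_{A_0}$ is a coreflection.

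\begin{lemma}\label{matching}
Let $A$ be an $\R$-category.
\begin{enumerate}[font=\normalfont,label=(\roman*)]
\item For $k\geq0$, the retraction $A_k\rl A_0$ given by the last vertex and the total degeneracy belongs to $\R$.
\item For $k\geq1$, the morphism $A_k\to A[\partial\Delta^k]$ is discrete over the last vertex $A_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the Segal condition, each $(d_0,s_0)\colon A_k\rl A_{k-1}$ is a base change of $A_1\rl A_0$. Compose these using (D1).

(ii) The case $k=1$ holds by definition. For $k\geq2$, the composite
\[
A_k\lra A[\partial\Delta^k]\lra A[\Lambda^k_1]
\]
is an equivalence. Its second factor is a pullback of $A_{k-1}\to A[\partial\Delta^{k-1}]$, corresponding to the face opposite the vertex $1$. That face contains the last vertex, so the second factor is discrete by induction. Hence so is the first.
\end{proof}

\begin{proposition}\label{rigid}
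For $\R$-categories $A$ and $A'$, the map $\Map(A,A')\to\Map(A_0,A'_0)$ is an equivalence.
\end{proposition}

\begin{proof}
The space $\Map(A,A')$ is the limit of the tower of spaces of maps between the restrictions of $A_\bullet$ and $A'_\bullet$ to $\Delta_{\leq k}^\op$. Let $k\geq1$, and let $f$ be a point of the $(k-1)$th stage. By \cite[A.2.9.14--16]{HTT}, the fibre of the $k$th stage over $f$ is the space of diagonal fillers of the induced square of presheaves
\[
\xymatrix{
L_kA\ar[r]\ar[d] & A'_k\ar[d]^{q}\\
A_k\ar[r] & A'[\partial\Delta^k],
}
\]
where $L_kA$ is the latching object. We show that this space is contractible.

Regard the square as lying over $A'_0$ by the last vertex. Then $A_k$ lies over $A'_0$ by its own last vertex followed by $f_0$. The presheaf $L_kA$ is the colimit of the $A_l$ over the non-identity surjections $[k]\to[l]$. Surjections preserve the last vertex, so each $A_l$ also lies over $A'_0$ by its last vertex followed by $f_0$. By both parts of Lemma \ref{matching}, the degeneracies $A_0\to A_l$ and $A_0\to A_k$ are left orthogonal to $q$ in the slice over $A'_0$.

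The indexing category of the colimit has an initial object, namely $[k]\to[0]$, and so is weakly contractible. Hence $A_0\to L_kA$ is the colimit of the morphisms $A_0\to A_l$, and is left orthogonal to $q$. By cancellation, so is $L_kA\to A_k$.
\end{proof}

To construct $\R$-categories, we identify each generalised element of an object with the slice over it.

\begin{proposition}\label{exist}
For each $y\in C$, there is an $\R$-category $A$ with $A_0\simeq y$.
\end{proposition}

\begin{proof}
Let $A(x)$ be the full subcategory of $C_{/y\times x}$ on the morphisms $p\colon e\to y\times x$ such that $p$ is discrete over $x$, and $e\to x$ has a section $i$ that makes it a member of $\R$. Both conditions are stable under base change in $x$. So $A$ is a full subfunctor of $x\mapsto C_{/y\times x}$.

By Lemma \ref{univalence}, the section $i$ is unique up to a contractible space of choices, so we may identify $A_0(x)$ with the space of pairs $(p,i)$. Such a pair determines a section $pi=(a,1)$ of $y\times x\to x$, and this gives a map $A_0(x)\to\Map(x,y)$, natural in $x$. By Lemma \ref{yoneda}, its fibre over $a$ is the space of coreflections of $a^*\Delta_y$, which is contractible. Hence $A_0\simeq y$, and the object of $A(x)$ that corresponds to $a$ is $a^*Py$.

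A point of $A_1(x)$ consists of pairs $(p,i)$ and $(p',i')$ and a morphism $\varphi\colon e\to e'$ over $y\times x$, which need not preserve the sections. Send it to the pair $(p',i')$ together with the section $\sigma=\varphi i$ of $e'\to x$. By the previous paragraph, this amounts to a morphism $b\colon x\to y$ and a section of $b^*Py$. So we have a map $A_1(x)\to\Map(x,Py)$, natural in $x$.

Its fibre is the space of morphisms $\varphi\colon(e,i)\to(e',\sigma)$ in $\Ret_x(C)$ such that $(e,i)\in\R$ and $p'\varphi$ is discrete over $x$. Since $p'$ is discrete, the last condition says that $\varphi$ is discrete. By Lemma \ref{yoneda}, the fibre is the space of coreflections of $(e',\sigma)$, and is contractible.

Hence $A_1\simeq Py$. By construction, this equivalence identifies $d_1,d_0,s_0$ with $s,t,i$. So $A$ is an $\R$-category.
\end{proof}

\begin{proposition}\label{closed}
The $\R$-categories are closed in $\Fun(C^\op,\CAT)$ under finite limits and under powers by $\two$.
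\end{proposition}

\begin{proof}
The morphism $A_1\to\Delta_{A_0}$ depends left exactly on $A$, and finite limits of coreflections are coreflections. This proves closure under finite limits.

Let $A$ be an $\R$-category with $A_0=y$, and put $A'=A^\two$. Then $A'_0=A_1$, and $A'_1=A_2\times_{A_1}A_2$ is the object of commutative squares
\[
\xymatrix{
a_0\ar[r]^{u_0}\ar[d]_f & b_0\ar[d]^g\\
a_1\ar[r]_{u_1} & b_1,
}
\]
regarded as morphisms from $f$ to $g$. So condition (i) holds for $A'$.

The Segal map identifies $A_2$ with $P_2y$, and $s_1\colon A_1\to A_2$ with $j$. It identifies $d_1\colon A_2\to A_1$ with $c$, because $d_1$ preserves the first vertex and is a morphism between the retractions of Lemma \ref{matching}(i). So $(d_1,s_1)\in\R$ by (D4). Now $A'_1\rl A'_0$ is the composite of two retractions. The first, $A'_1\rl A_2$, keeps the triangle $(u_0,g)$, and is a base change of $(d_1,s_1)$. The second is $(d_0,s_0)\colon A_2\rl A_1$. Both belong to $\R$, so condition (ii) holds by (D1).

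For condition (iii), build the square from the edges $f$ and $g$ in four steps. Attach the edge $u_0$ along its boundary, then the edge $u_1$ along its boundary, then the triangle $(f,u_1)$ along its inner horn, and finally the triangle $(u_0,g)$ along its boundary. This factors $A'_1\to A'_0\times A'_0$ into one equivalence and three pullbacks of morphisms $A_k\to A[\partial\Delta^k]$. In each of the three, the last vertex of the simplex is a vertex of $g$. So by Lemma \ref{matching}(ii) and \S\ref{discrete}, each factor is discrete over the second copy of $A'_0$.
\end{proof}

\begin{theorem}\label{construction}
Let $X$ be the full sub-$(\infty,2)$-category of $\Fun(C^\op,\CAT)$ on the $\R$-categories. Then $X$ is finitely complete, and $A\mapsto A_0$ is an equivalence $UX\simeq C$ that identifies $\R_X$ with $\R$.
\end{theorem}

\begin{proof}
Finite completeness is Proposition \ref{closed}. The functor $UX\to C$ is fully faithful by Proposition \ref{rigid} and essentially surjective by Proposition \ref{exist}. By Theorem \ref{bicatdir}, the coreflection of $\Delta_A$ into $\R_X$ is $A^\two\to\Delta_A$. Its image in $C$ is $A_1\to\Delta_{A_0}$, which is a coreflection into $\R$. So the two directions agree by Lemma \ref{determined}.
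\end{proof}

\section{Two equivalences}\label{secequiv}

We now have functors
\[
\Lex_2\lra\Glue\lra\Dir,
\]
whose composite is essentially surjective by Theorem \ref{construction}. In this section we prove that both are equivalences. We begin by showing that every finitely complete $(\infty,2)$-category is of the form constructed in \S\ref{secconstr}.

\begin{proposition}\label{embed}
Let $Y$ be a finitely complete $(\infty,2)$-category. The functor
\[
N\colon Y\lra\Fun((UY)^\op,\CAT),\qquad y\longmapsto Y(-,y),
\]
is left exact and fully faithful, and its essential image consists of the $\R_Y$-categories.
\end{proposition}

\begin{proof}
Left exactness is the definition of finite completeness. We have $(Ny)_0=y$ and $(Ny)_1=y^\two$, so $Ny$ is an $\R_Y$-category by Theorem \ref{bicatdir}. The composite
\[
\Map(y,y')\lra\Map(Ny,Ny')\lra\Map((Ny)_0,(Ny')_0)
\]
is an equivalence, and so is its second factor by Proposition \ref{rigid}. Hence the functor that $N$ induces on each hom-$\infty$-category is an equivalence on spaces of objects. Replacing $y'$ by its power shows that it is also an equivalence on spaces of arrows. So $N$ is fully faithful. By Proposition \ref{rigid} again, every $\R_Y$-category $A$ is equivalent to $N(A_0)$.
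\end{proof}

For $X$ finitely complete, write $\Lex(X,\CAT)\subseteq U\Fun(X,\CAT)$ and $\Lex(UX,\Sp)\subseteq\Fun(UX,\Sp)$ for the full subcategories of left exact functors.

\begin{lemma}\label{lexfun}
The functor $G\mapsto G(-)^\simeq$ is an equivalence $\Lex(X,\CAT)\simeq\Lex(UX,\Sp)$.
\end{lemma}

\begin{proof}
The same formula defines a functor $E\colon U\Fun(X,\CAT)\to\Fun(UX,\Sp)$, which preserves filtered colimits. By the Yoneda lemma, $E$ has a left adjoint $L$, which sends $\Map(x,-)$ to $X(x,-)$. The unit is an equivalence at representables, and hence at their filtered colimits. These are the left exact functors $UX\to\Sp$ \cite[5.3.5.4]{HTT}.

Filtered colimits in $\Cat$ commute with finite limits and with powers by $\two$, so $L$ sends left exact functors to left exact functors. Thus the adjunction restricts to left exact functors, where its unit is an equivalence. There $E$ is conservative, because the space of arrows of $G(x)$ is $G(x^\two)^\simeq$. So the restricted adjunction is an equivalence.
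\end{proof}

\begin{theorem}\label{thmB}
The functor $\Lex_2\to\Dir$, given by $X\mapsto(UX,\R_X)$, is an equivalence.
\end{theorem}

\begin{proof}
It remains to prove full fidelity. Let $X$ and $Y$ be finitely complete, and put $D=UY$. By Recollection \ref{recyoneda} and Lemma \ref{lexfun}, the following four spaces are equivalent:
\begin{itemize}
\item left exact functors $X\to\Fun(D^\op,\CAT)$;
\item functors $D^\op\to\Lex(X,\CAT)$;
\item functors $D^\op\to\Lex(UX,\Sp)$;
\item left exact functors $UX\to\Fun(D^\op,\Sp)$.
\end{itemize}
The equivalence from the first to the last sends $H$ to $x\mapsto(Hx)_0$.

By Proposition \ref{embed}, $\Map_{\Lex_2}(X,Y)$ is the union of those components of the first space whose points take values in $\R_Y$-categories. By the Yoneda embedding, $\Map_{\Lex_1}(UX,UY)$ is a union of components of the last. So
\[
\Map_{\Lex_2}(X,Y)\lra\Map_{\Lex_1}(UX,UY)
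\]
is an inclusion of components. Its image consists of morphisms in $\Dir$.

Conversely, let $F\colon(UX,\R_X)\to(UY,\R_Y)$ be a morphism in $\Dir$, and let $H$ be the corresponding point of the first space. Then $(Hx)_0=Fx$. Since $H$ preserves powers, $(Hx)_1=(H(x^\two))_0=F(x^\two)$, with structure maps $Fs$, $Ft$, and $Fi$. Since $F$ preserves the coreflection $x^\two\to\Delta_x$, the presheaf $Hx$ is an $\R_Y$-category. So $F$ lies in the image.
\end{proof}

\begin{corollary}\label{moduli}
The space of enhancements of a finitely complete $\infty$-category $C$ is equivalent to the set of directions on $C$. More generally, the space of lifts to $\Lex_2$ of a diagram $J\to\Lex_1$ is equivalent to the set of ways to choose a direction at each object of $J$, invariantly under equivalence, so that each arrow of $J$ gives a morphism in $\Dir$. \qed
\end{corollary}

To pass from Theorem \ref{thmB} to gluing data, we need two lemmas about bicategories.

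\begin{lemma}\label{powerlemma}
The functor $\Glue\to\Lex_1$ induces inclusions of components on mapping spaces.
\end{lemma}

\begin{proof}
Let $(C,B)$ and $(C',B')$ be gluing data. It is enough to show that restriction
\[
\Map(B,B')\lra\Map(C,B')\simeq\Map(\core B,B')
\]
is an inclusion of components. The axioms for a modification do not involve the $2$-cells of $B$. So by Recollection \ref{recbicat}, we must show that if $G,G'\colon B\to B'$ are pseudofunctors, then any pseudonatural equivalence $\theta$ between their restrictions to $\core B$ is natural with respect to all $2$-cells.

The $2$-cells for which naturality holds include the invertible ones, and are closed under whiskering and vertical composition. So it suffices to treat the $2$-cell $\lambda\colon s\To t$ of a weak power $y^\two$. Naturality for $\lambda$ is an equation between two $2$-cells with codomain $\theta_y\circ Gt$. After whiskering with $Gi$ it amounts to naturality for $\lambda i$, which holds because $\lambda i$ is invertible. Since $(Gt,Gi)$ is a reflection, the equation holds by Lemma \ref{refl}(i).
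\end{proof}

\begin{lemma}\label{samerefl}
If two gluing data $(C,B)$ and $(C,B')$ determine the same direction on $C$, then they are equivalent.
\end{lemma}

\begin{proof}
By transport of structure, we may suppose that $B$ and $B'$ are $2$-categories with the same core. By Theorem \ref{bicatdir}, the weak powers of $y$ in $B$ and in $B'$ are both the coreflection of $\Delta_y$. So we may take them to have the same $y^\two$, $s$, $t$, and $i$, with $2$-cells $\lambda$ in $B$ and $\lambda'$ in $B'$ such that $\lambda i=\lambda' i$.

Every $2$-cell $a\To b$ in $B(x,y)$ has the form $\rho\cdot\lambda m\cdot\sigma$, where $m\colon x\to y^\two$, and $\sigma\colon a\To sm$ and $\rho\colon tm\To b$ are invertible. By fullness and conservativity, two triples $(m,\sigma,\rho)$ give the same $2$-cell just when they are related by an invertible $2$-cell between their first entries. The same is true in $B'$. Hence
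\[
\Phi(\rho\cdot\lambda m\cdot\sigma)=\rho\cdot\lambda' m\cdot\sigma
\]
defines a bijection between the $2$-cells of $B$ and those of $B'$. It commutes with precomposition by morphisms and with vertical composition by invertible $2$-cells. Taking $m=ia$ shows that it fixes the invertible $2$-cells.

Let $h\colon y\to w$. The $2$-cells $\Phi(h\lambda)$ and $h\lambda'$ have codomain $ht$, and agree after whiskering with $i$. They are equal by Lemma \ref{refl}(i). So $\Phi$ commutes with postcomposition by morphisms.

Let $(f,g)$ be the composable pair in $B(P_2y,y)$ from the proof of Theorem \ref{bicatdir}. The $2$-cells $\Phi(g\cdot f)$ and $\Phi(g)\cdot\Phi(f)$ have codomain $tp_2$. They agree after whiskering with $(i,i)$, which makes $f$ and $g$ invertible, and so they are equal. Every composable pair in $B$ is isomorphic to a whiskering of $(f,g)$, so $\Phi$ preserves vertical composition.

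Thus $\Phi$ is an isomorphism of $2$-categories $B\cong B'$ that is the identity on cores.
\end{proof}

\begin{theorem}\label{thmA}
The functor $\Lex_2\to\Glue$, given by $X\mapsto(UX,\Ho X)$, is an equivalence.
\end{theorem}

\begin{proof}
On mapping spaces, $\Glue\to\Dir$ is an inclusion of components by Lemma \ref{powerlemma}, and the composite $\Lex_2\to\Dir$ is an equivalence by Theorem \ref{thmB}. So $\Lex_2\to\Glue$ is fully faithful.

Let $(C,B)$ be a gluing datum. By Theorems \ref{bicatdir} and \ref{construction}, there is a finitely complete $X$ with $UX\simeq C$ whose reflections are those of $B$. By Lemma \ref{samerefl}, $(UX,\Ho X)$ is equivalent to $(C,B)$.
\end{proof}

Theorem A is the statement that the fibres of this functor are contractible.

\begin{remark}[dimension three]\label{dimthree}
Corollary \ref{moduli} does not extend to $(\infty,3)$-categories. Recall that a $2$-category is \emph{gaunt} if its only invertible cells are identities. Define a strict $3$-category $Z$ as follows. An object is a small gaunt $2$-category $y$ with an automorphism $\sigma$ that fixes all objects and morphisms. The hom $Z(x,y)$ is the full sub-$2$-category of $[x,y]$ on the $2$-functors that commute with $\sigma$. Here $[x,y]$ is the $2$-category of $2$-functors, $2$-natural transformations, and modifications.

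Finite conical limits in $Z$ are computed on underlying $2$-categories. The power of $y$ by a $2$-category $K$ is $[K,y]$, with the automorphism that applies $\sigma$ to the components of modifications and fixes everything else. Since the homs of $Z$ are gaunt, these are also $(\infty,3)$-categorical limits.

Applying $\sigma$ to the components of modifications defines an automorphism of $Z$ that fixes every cell of dimension at most two. It moves a $3$-cell: take $x$ terminal, and let $y$ be generated by two parallel $2$-cells that $\sigma$ exchanges. So the space of finitely complete $(\infty,3)$-categories with the same underlying $\infty$-category as $Z$ is not discrete.
\end{remark}

\section{The three enhancements of $\Cat$}\label{secexamples}

In this final section we determine the directions on some familiar $\infty$-categories. Every finitely complete $\infty$-category has the \emph{trivial} direction, which consists of the retractions whose two morphisms are equivalences. It corresponds to the enhancement in which all $2$-cells are invertible.

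Our main tool is a standard observation from universal algebra. A \emph{majority operation} on an object $y$ is a morphism $\mu\colon y^3\to y$ that satisfies $\mu(a,a,b)=\mu(a,b,a)=\mu(b,a,a)=a$. Every lattice has one.

\begin{lemma}\label{majority}
Let $H\colon D\to\Cat$ be a left exact functor, and let $y\in D$ be a $0$-truncated object with a majority operation. Then $Hy$ is a poset.
\end{lemma}

\begin{proof}
The object $Hy$ is $0$-truncated in $\Cat$, so it is an ordinary category whose only isomorphisms are identities. It has a majority operation $\mu$. For arrows $\alpha,\beta\colon a\to b$ in $Hy$,
\[
\alpha=\mu(\alpha,\alpha,\beta)=\mu(1_b,\alpha,1_b)\circ\mu(1_b,1_a,\beta)\circ\mu(\alpha,1_a,1_a)=\mu(1_b,1_a,\beta).
\]
The right-hand side does not depend on $\alpha$, so $\alpha=\beta$.
\end{proof}

\begin{proposition}\label{topos}
The only direction on a stable $\infty$-category or on an $\infty$-topos is the trivial one.
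\end{proposition}

\begin{proof}
Let $(t,i)\colon e\rl z$ belong to a direction, and let $X$ be the corresponding enhancement. By Lemma \ref{univalence}, $i$ is a monomorphism. In a stable $\infty$-category it is therefore an equivalence.

In an $\infty$-topos, let $\Omega$ be the subobject classifier \cite[6.1.6.3]{HTT}, and let $q\colon e\times e\to\Omega$ classify the image of the diagonal. By Lemma \ref{majority}, $X(e,\Omega)$ is a poset. The unit gives $2$-cells $(1,1)\To(1,it)\To(it,it)$, so $\mathrm{true}\leq q(1,it)\leq\mathrm{true}$. Hence $(1,it)$ factors through the image of the diagonal. In other words, there is an effective epimorphism $r\colon e'\to e$ with $r\simeq itr$. So $i$ is an effective epimorphism, and hence an equivalence.
\end{proof}

\begin{notation}
For the rest of the section, $X$ is an enhancement of $\Cat$, with direction $\R$. The $(\infty,2)$-category $X^\co$, obtained by reversing the $2$-cells, is another enhancement.

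To distinguish the $2$-cells of $X$ from natural transformations, we write them as $a\rightsquigarrow b$. We write $Py$ for the power of $y$ in $X$. Thus $P$ is a left exact endofunctor of $\Cat$. Functors $x\to Py$ correspond to $2$-cells in $X(x,y)$, and the invertible $2$-cells correspond to the functors that factor through $i\colon y\to Py$. We identify the objects and arrows of $y$ with functors from $\one$ and $\two$.

For an object $a$ of $y$, let $K_a$ be the fibre of $s\colon Py\to y$ over $a$. Then $X(x,K_a)$ is the coslice of $X(x,y)$ under the constant functor at $a$.

By Lemma \ref{majority}, each $X(x,[k])$ is a poset. So $P[k]\to[k]\times[k]$ is a monomorphism, and $P[k]$ is a poset.
\end{notation}

\begin{lemma}\label{icon}
Let $m\rightsquigarrow m'$ be a $2$-cell between functors $\two\to y$ whose restrictions to both objects of $\two$ are invertible. Then $m\simeq m'$.
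\end{lemma}

\begin{proof}
Let $Q$ be the category generated by two parallel arrows. We first show that there is no $2$-cell from one of these arrows to the other. Since $X(\two,\two)$ is a poset, such a $2$-cell would lie in the fibre of $X(\two,Q)\to X(\two,\two)$ over the identity. This fibre is a poset by Lemma \ref{majority}, because $Q$ has a majority operation in the slice over $\two$. It has two elements, which are exchanged by the symmetry of $Q$, so it is discrete.

Now take the given $2$-cell. We may suppose that it is an arrow $\nu\colon ia\to ib$ in $Py$, and that $m=s\nu$ and $m'=t\nu$ are arrows $a\to b$. Form $y^+$ by freely attaching to $y$ two objects $a'$ and $b'$, and arrows $a'\to a$ and $b\to b'$. Composing $\nu$ with the images of the new arrows under $i$ gives an arrow $\nu^+\colon ia'\to ib'$ in $Py^+$.

Let $y^+\to[2]$ send $a'$, $y$, and $b'$ to $0$, $1$, and $2$, and let $y'$ be the preimage of $\{0,2\}$. Then $y'$ has the two objects $a'$ and $b'$, both with contractible spaces of endomorphisms. Since $P$ is left exact, $Py'$ is the pullback of $P\{0,2\}\to P[2]$ along $Py^+\to P[2]$. Both $P\{0,2\}$ and $P[2]$ are posets with an arrow $i0\to i2$. Hence $\nu^+$ lifts to $Py'$.

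If $s\nu^+$ and $t\nu^+$ lay in different components of $\Map_{y'}(a',b')$, then some functor $y'\to Q$ would send them to different arrows. This is impossible by the first paragraph. So they are homotopic, and collapsing the two new arrows gives $m\simeq m'$.
\end{proof}

\begin{corollary}\label{ff}
If $(t,i)\colon e\rl z$ belongs to $\R$, then the functor $i$ is fully faithful.
\end{corollary}

\begin{proof}
Let $m$ be an arrow of $e$ between objects in the image of $i$. The unit gives a $2$-cell $m\rightsquigarrow itm$ to which Lemma \ref{icon} applies, so $m$ is in the image of $i$. Since $i$ is a monomorphism by Lemma \ref{univalence}, it is fully faithful.
\end{proof}

\begin{lemma}\label{arrow}
Suppose that there is no $2$-cell $1\rightsquigarrow0$ in $X(\one,\two)$. If $a$ and $b$ are objects of an $\infty$-category $y$ and there is a $2$-cell $a\rightsquigarrow b$, then there is an arrow $a\to b$ in $y$.
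\end{lemma}

\begin{proof}
Let $\chi\colon y\to\two$ send an object to $0$ just when it admits an arrow to $b$. Then there is a $2$-cell $\chi a\rightsquigarrow\chi b=0$, so $\chi a=0$.
\end{proof}

\begin{theorem}\label{thmC}
The enhancements of $\Cat$ are $\CAT$, $\CAT^\co$, and the enhancement in which all $2$-cells are invertible.
\end{theorem}

\begin{proof}
The poset $X(\one,\two)$ has the two elements $0$ and $1$. There are three such posets, and they distinguish the three enhancements in the statement. By Corollary \ref{moduli}, it suffices to identify $\R$ in each case.

\smallskip
\emph{Case 1: the elements $0$ and $1$ are incomparable.} We show that $\R$ is trivial. By Corollary \ref{ff}, it is enough to show that the section of each member $v\rl z$ of $\R$ is essentially surjective. Let $a$ be an object of $v$. After a base change we may suppose that $z=\one$. The section is then an object $b$ of $v$, and the constant functor at $b$ is terminal in every $X(x,v)$.

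Let $\bot$ and $\top$ be the objects of $K_a$ given by the identity of $a$ and by the $2$-cell $a\rightsquigarrow b$. They give initial and terminal objects of every $X(x,K_a)$. So $\top$ is the section of a reflection $K_a\rl\one$ in $X$, and $\bot$ is the section of one in $X^\co$. By Corollary \ref{ff}, both have contractible spaces of endomorphisms in $K_a$. There is a $2$-cell $\bot\rightsquigarrow\top$, so Lemma \ref{arrow}, applied to $X$ and to $X^\co$, gives arrows between them in both directions. Hence $\bot\simeq\top$, and so $a\simeq b$.

\smallskip
\emph{Case 2: there is a $2$-cell $\theta\colon0\rightsquigarrow1$.} Let $\R'$ be the direction of $\CAT$, with coreflector $\Gamma'$. We show that $\R=\R'$.

Let $(t,i)\colon e\rl z$ belong to $\R'$, with unit $h\colon e\times\two\to e$. Then $\eta=h(1\times\theta)$ is a $2$-cell $1\rightsquigarrow it$. The functors $th$ and $h(i\times1)$ factor through the projections away from $\two$, so $t\eta$ and $\eta i$ are invertible. Hence $\R'\subseteq\R$.

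Call a functor \emph{surjective on arrows} if it induces a surjection on $\pi_0\Map(\two,-)$. We claim that $\Gamma'v\to v$ is surjective on arrows for each $v\in\R$. Let $m\colon a\to b$ be an arrow of $v$. After a base change, we may suppose that $v$ has base $\two$ and that $m$ is a section. Let $n\colon n_0\to n_1$ be the given section of $v$. A natural transformation from $m$ to $n$ is a morphism to $v$ from a reflection $\two\times\two\rl\two$ in $\R'$, and so factors through $\Gamma'v$. It therefore suffices to find one.

The unit $\eta$ of $v$ gives a $2$-cell $b\rightsquigarrow n_1$, so Lemma \ref{arrow} gives an arrow $b\to n_1$. Composing $m$ with it, we may suppose that $b=n_1$. Then $\eta m\colon m\rightsquigarrow n$ is an arrow of $Pv$ from $\eta a$ to an invertible $2$-cell. In $X(\one,K_a)$ there is a $2$-cell from the identity of $a$ to $\eta a$. So by Lemma \ref{arrow}, there is an arrow $\nu$ in $K_a$ from the identity of $a$ to $\eta a$. Its image under the target functor $Pv\to v$ is an arrow $u\colon a\to n_0$. The composite of $\nu$ and $\eta m$ in $Pv$ is a $2$-cell $m\rightsquigarrow n\circ u$ that is invertible at both ends. By Lemma \ref{icon}, $m\simeq n\circ u$. There is an evident natural transformation from $n\circ u$ to $n$, and this proves the claim.

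Now let $\mathcal W$ be the class of morphisms between members of $\R$ that are inverted by $\Gamma'$. If $w\to v$ is in $\mathcal W$, then $\Gamma'v\to v$ factors through it, so it is surjective on arrows. By (D2) for $\R$ and for $\R'$, the class $\mathcal W$ is closed under diagonals. Hence $\Map(\two,-)$ sends every member of $\mathcal W$ to an equivalence, and so every member of $\mathcal W$ is an equivalence. Since $\R'\subseteq\R$, the morphism $\Gamma'v\to v$ is in $\mathcal W$ for each $v\in\R$. Therefore $\R\subseteq\R'$.

\smallskip
\emph{Case 3: there is a $2$-cell $1\rightsquigarrow0$.} Apply Case 2 to $X^\co$.
\end{proof}

\end{document}
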